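\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\Mg[1]{\overline{\mathcal{M}}_{#1}}
\newcommand\Mc[1]{\overline{M}_{#1}}
\def\A{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\one{\mathbf{1}}
\newcommand{\gitq}{/\hspace{-0.25pc}/}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{Weighted diagonals and log canonical models of $\Mg{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

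\begin{abstract}
We compute the log canonical models of $\Mg{g,n}$ when each divisor $\Delta_{\{i,j\}}$ has an arbitrary coefficient in $[0,1]$ and the rest of the boundary is reduced.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Fed}, Fedorchuk proved that the coarse space of Hassett's stack $\Mg{g,\A}$ \cite{Has} is a log canonical model of $\Mg{g,n}$. In his boundary, the divisor $\Delta_{\{i,j\}}$ of two colliding points has coefficient $\min(1,a_i+a_j)$, and the sum $\Delta_{\rm rest}$ of the other boundary divisors has coefficient $1$. We drop the requirement that the coefficients come from a weight vector. For arbitrary rational numbers $c_{ij}\geq 0$, set
\[
D_c=K_{\Mg{g,n}}+\sum_{i<j}\min(1,c_{ij})\Delta_{\{i,j\}}+\Delta_{\rm rest},
\qquad
\Mc{g,n}(c)=\proj\bigoplus_{m}H^0(\Mg{g,n},mD_c).
\]
For every $g$ and every $c$, we decide whether $D_c$ is effective, compute its fixed part, and prove that its moving part is semiample (Theorems \ref{T:zariski} and \ref{T:zariski-0}). In particular, $\Mc{g,n}(c)$ is either empty or the image of $\Mg{g,n}$ under a morphism.

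For positive $c_{ij}$ we also describe the model geometrically. If $g\geq 1$, it is the coarse space of a smooth stack, obtained from the smallest Hassett space by blowing up an explicit collection of diagonals (Theorem \ref{T:model}). If $g=0$ and every cut of the weighted graph $c$ has weight greater than $2$, it parameterizes semistable trees of projective lines on which marked points and attaching points may all collide. It is smooth for general $c$ (Theorem \ref{T:model-0}).

In genus $0$ this is part of Hassett's problem of finding the log canonical model for all boundary coefficients in $[0,1]$, as formulated in \cite[Problem 1.1]{HM}. Apart from the $n$-parameter family of \cite{Fed}, the answer was known for equal coefficients \cite{Sim,AS,FS,KM}, and for certain unequal coefficients when $n=5$ \cite{HM}. Moon \cite{Moon0,Moon} obtained Hassett's spaces from another $n$-parameter family, which uses $\psi$-classes. The divisors $D_c$ fill a face of dimension $\binom n2$ of the cube of all coefficients, and for $n=5$ they fill the whole cube. We do not determine the models on the rest of the cube. We do show that our semiampleness statement is false on every larger face (Proposition \ref{P:sharp}).

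The main tool in genus $0$ is Proposition \ref{P:locking}, an analogue of the locking theorem of Karzanov and Lomonosov \cite{KL} in which two units of every cut are held in reserve. Its proof adapts two arguments of graph theory, for which see \cite{Frank}: Mader's theorem on minimally edge-connected digraphs, and Lov\'asz's splitting off. The use of weighted graphs to move a boundary divisor on $\Mg{0,n}$ away from a given point is taken from \cite{Fed2}. In positive genus we use Edmonds' polymatroids \cite{Edm} and Li's wonderful compactifications \cite{Li}.

The ground field is algebraically closed, with no restriction on its characteristic. We assume $n\geq 2$ if $g\geq1$, and $n\geq 5$ if $g=0$. The integer $m$ is always sufficiently divisible.

\section{Main combinatorial result}\label{S:main}

Let $V=\{1,\dots,n\}$. A subset is \emph{proper} if it is neither empty nor $V$. Two subsets are \emph{nested} if one contains the other. The subsets $X,Y$ \emph{cross} if $X$ is nested with neither $Y$ nor $Y^c$. A family is \emph{cross-free} if no two members cross, and \emph{laminar} if any two members are nested or disjoint.

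A \emph{weighting} $x$ assigns a real number $x_{ij}$ to each pair $\{i,j\}\subset V$. We write $x[S]$ for the total weight of the pairs in $S$, and $x(S,T)$ for the total weight between disjoint sets $S$ and $T$. We put $d_x(S)=x(S,S^c)$. If $\Pi$ is a partition of a subset of $V$, then $x(\Pi)$ is the total weight of the pairs joining different parts. We have
\begin{align}
d_x(X)+d_x(Y)&=d_x(X\cap Y)+d_x(X\cup Y)+2x(X\setminus Y,Y\setminus X),\label{E:sub}\\
d_x(X)+d_x(Y)&=d_x(X\setminus Y)+d_x(Y\setminus X)+2x(X\cap Y,(X\cup Y)^c).\label{E:posi}
\end{align}
The symbols $\one_i$ and $\one_{ij}$ denote the unit vector at $i$ and the unit weighting at $\{i,j\}$.

Fix a weighting $c\geq0$, and put $h(X)=d_c(X)-2$ for proper $X$. In this section \emph{we assume that $h\geq0$}. For $b\in\RR^V$ write $b(X)=\sum_{i\in X}b(i)$, and define
\begin{equation}\label{E:B}
B=\{b\in\RR^V: b(V)=0,\ b(X)\leq h(X)\text{ for all proper }X\},\qquad k(S)=\max_{b\in B}b(S).
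\end{equation}
We add the subscript $c$ when the weighting varies. The polytope $B$ contains $0$, and $B=-B$. A proper set $X$ is \emph{tight} for $b$ if $b(X)=h(X)$. Let $F_S$ be the face of $B$ on which $b(S)=k(S)$. Let $\cD_S$ be the family of sets that are tight for all $b\in F_S$, or equivalently for one $b$ in the relative interior of $F_S$. Then $F_{S^c}=-F_S$, and $\cD_{S^c}$ consists of the complements of the members of $\cD_S$.

We use the following result \cite[Theorem 2.5]{Fuj}. If a function $h$ satisfies $h(X)+h(Y)\geq h(X\cap Y)+h(X\cup Y)$ for crossing $X,Y$, and the polytope \eqref{E:B} is nonempty, then this polytope is the base polytope of a submodular function. By \eqref{E:sub} this applies here, and the greedy algorithm gives
\begin{equation}\label{E:chain}
F_{S_1}\cap\dots\cap F_{S_r}\neq\emptyset\quad\text{whenever } S_1\subset\dots\subset S_r.
\end{equation}

\begin{lemma}\label{L:basic}
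\begin{enumerate}
\item If $u\geq0$ is a weighting with $d_u\leq h$ on proper sets, then $d_u\leq k$.
\item Let $n\geq2$ and $v\in V$. Then $k(v)=h(v)$ if and only if $c(\Pi)\geq|\Pi|-1$ for every partition $\Pi$ of $V\setminus v$.
\item If all $c_{ij}>0$ and $\cL$ is cross-free, then $\bigcup_{S\in\cL}\cD_S$ is cross-free.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $b(i)=u(i,S^c)$ for $i\in S$, and $b(i)=-u(i,S)$ for $i\notin S$. Then $b(V)=0$ and $b(X)\leq d_u(X)$, so $b\in B$. Also $b(S)=d_u(S)$.

(2) Let $W=V\setminus v$. For a partition $\Pi$ of $W$,
\[
\sum_{X\in\Pi}h(X)-h(v)=2\bigl(c(\Pi)-|\Pi|+1\bigr).
\]
Every $b\in B$ has $b(v)=-\sum_{X\in\Pi}b(X)\leq\sum_{X\in \Pi} h(X)$, so the condition is necessary. Conversely, take a maximal vector $y\in\RR^W_{\geq0}$ with $y(X)\leq h(X)$ for all nonempty $X\subset W$. The sets giving equality cover $W$. By \eqref{E:sub}, the union of two intersecting such sets is another one. So the maximal ones form a partition of $W$, and $y(W)\geq h(v)$. The vector equal to $-y$ on $W$ and to $y(W)$ at $v$ lies in $B$.

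(3) Suppose that $X\in\cD_S$ and $Y\in\cD_T$ cross. Replacing $Y,T$ by their complements if necessary, we may assume that $S,T$ are nested. By \eqref{E:chain}, the sets $X$ and $Y$ are tight for the same $b$. Then \eqref{E:sub} gives $c(X\setminus Y,Y\setminus X)=0$, which is impossible.
\end{proof}

\begin{prop}\label{P:locking}
For every cross-free family $\cL$ there is a weighting $u\geq0$ such that $d_u(X)\leq h(X)$ for all proper $X$, and $d_u(S)=k(S)$ for all $S\in\cL$.
\end{prop}

If $c$ is rational, the solutions form a rational polytope, so $u$ can be taken rational.

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We may assume that $\cL$ is nonempty and closed under complements. By Lemma \ref{L:basic}(1), it is enough to arrange $d_u(S)\geq k(S)$.

Call a weighting $u$ \emph{removable from $c$} if $0\leq u\leq c$, $h_{c-u}\geq0$, and $k_{c-u}(S)\geq k_c(S)-d_u(S)$ for all $S\in\cL$. In that case, a solution for $c-u$ plus $u$ is a solution for $c$. So the following two steps prove the proposition.

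\medskip
\emph{Step 1: there are a removable $u$ and an element $v\in V$ with $h_{c-u}(v)=0$.}

For $\eta>0$, let $c+\eta$ be the weighting $(c_{ij}+\eta)$. Among the weightings $u\leq c$ that are removable from $c+\eta$, choose $u_\eta$ of maximal total weight. Put $c_\eta=c+\eta-u_\eta$; all its entries are positive. Take a sequence $\eta\to0$ along which $u_\eta$ converges to some $u$ and the families $\cD_S$ of $c_\eta$ do not depend on $\eta$. Then $u$ is removable from $c$, and $c_\eta\to c_0:=c-u$. For the rest of this step, $\cD_S$ denotes these constant families, while $h$ and $B$ refer to $c_0$.

The union $\cD$ of the families $\cD_S$, $S\in\cL$, is cross-free by Lemma \ref{L:basic}(3). Write $s\to_S t$ if some member of $\cD_S$ contains $s$ but not $t$. We claim that the following hold for $S,T\in\cL$.
\begin{enumerate}
\item[(a)] If $S,T$ are nested, all members of $\cD_S\cup\cD_T$ are tight for some $b\in B$. If $v\notin S$, all members of $\cD_S$ are tight for some $b\in B$ with $b(v)\leq0$.
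\item[(b)] If $s,t\in S$ and $s\to_St$, then $t\to_Ss$.
\item[(c)] If $(c_0)_{st}>0$, then there is $S\in\cL$ with both $s\to_St$ and $t\to_Ss$.
\end{enumerate}
For (a), apply \eqref{E:chain} for $c_\eta$ to the chains $\{S,T\}$ and $\{S,V\setminus v\}$, and pass to the limit. For (b) and (c), let $b$ be in the relative interior of the face $F_S$ of $B_{c_\eta}$, and let $\epsilon>0$ be small. If (b) failed, $b+\epsilon(\one_t-\one_s)$ would be a point of this face for which some member of $\cD_S$ is not tight. Suppose that (c) fails. Given $S$, name the pair so that $s\to_St$ does not hold. Then $b+\epsilon(\one_s-\one_t)$ lies in the polytope of $c_\eta-\epsilon\one_{st}$, and its value on $S$ is at least $b(S)-\epsilon d_{\one_{st}}(S)$. Hence $u_\eta+\epsilon\one_{st}$ is removable from $c+\eta$. Since $(u_\eta)_{st}<c_{st}$ for small $\eta$, this contradicts maximality.

Suppose now that $h(v)>0$ for all $v$. Call a proper set $X$ \emph{thin} if $h(X)\geq\sum_{v\in X}h(v)$. If a thin set $X$ is tight for $b\in B$, then $b(v)=h(v)$ for all $v\in X$. Let $S^+$ be the union of the thin members of $\cD_S$. By (a), $S^+\subset S$. Moreover, if $S^+$ and $T^+$ have a common element $v$, then $S$ and $T$ are nested. Otherwise $S$ and $T^c$ are nested, and (a) gives $b$ with $b(v)=h(v)=-b(v)$.

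Let $Z$ be minimal among the members of $\cD$ such that neither $Z$ nor $Z^c$ is thin. If there is no such member, let $Z=V$. Singletons are thin, so $|Z|\geq2$. The set $Z$ is connected by pairs of positive $c_0$-weight. For $Z=V$ this follows from $h\geq0$. Otherwise $Z$ is tight for some $b\in B$, and a disconnection $Z=Z_1\sqcup Z_2$ would give $h(Z)=h(Z_1)+h(Z_2)+2>b(Z)$.

If $X\in\cD$ separates two elements of $Z$, then $X\subsetneq Z$ or $X^c\subsetneq Z$, because $X$ does not cross $Z$. By the choice of $Z$, either $X$ or $X^c$ is thin. Therefore
\begin{equation}\label{E:thin}
s,t\in Z \text{ and } s\to_St\quad\Longrightarrow\quad s\in S^+\text{ or }t\in(S^c)^+.
\end{equation}
The sets $S^+$ and $(S^c)^+$ are disjoint. So (c) and \eqref{E:thin} show that every pair in $Z$ of positive $c_0$-weight lies in some $S^+$, $S\in\cL$.

Next, if $S^+\cap Z$ contains an element $s$, then $S^+\cap Z=S\cap Z$. Indeed, an element $t\in(S\cap Z)\setminus S^+$ would satisfy $s\to_St$, hence $t\to_Ss$ by (b), contrary to \eqref{E:thin}. Thus the sets $S^+\cap Z$ form a laminar family. Since $Z$ is connected, it follows that $Z\subset S^+$ for some $S$. Then some $b\in B$ has $b(Z)=\sum_{v\in Z}h(v)>0$. So $Z$ is proper and thin, a contradiction.

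\medskip
\emph{Step 2: the proposition holds if $h(v)=0$ for some $v$.}

Here $b(v)=0$ on $B$. Put $W=V\setminus v$ and replace the members of $\cL$ by their intersections with $W$. For a weighting $y\geq0$ on $W$ with $d_y(i)\leq c_{iv}$ for all $i$, put
\[
c'=c+\sum_{i<j} y_{ij}(\one_{ij}-\one_{iv}-\one_{jv}),\qquad d=d_{c'}.
\]
Then $c'\geq0$, and $d(X)=d_c(X)-2y[X]$ for $X\subset W$. Let $B'$ be the set of $b\in\RR^W$ such that $b(W)=0$ and $|b(X)|\leq d(X)-2$ for all proper subsets $X$ of $W$. This is the polytope \eqref{E:B} on $W$ for the function
\[
h'(X)=\min\bigl(d(X),d(X\cup v)\bigr)-2.
\]
The function $h'$ is submodular on crossing pairs, so the faces $F'_S$ of $B'$ satisfy \eqref{E:chain} if $B'\neq\emptyset$. For $y=0$ we have $B'=B$. Choose $y$ of maximal total weight such that $B'\neq\emptyset$ and $\max_{B'}b(S)\geq k(S)$ for all $S\in\cL$.

Call $i$ a \emph{neighbor} if $c'_{iv}>0$. We claim that there is at most one neighbor. Suppose otherwise, and fix a neighbor $a$. For each other neighbor $a'$, we cannot increase $y_{aa'}$. Considering points in the relative interiors of the faces $F'_S$, we find $S\in\cL$ and a proper subset $X$ of $W$ containing $a,a'$ such that $b(X)=d(X)-2$ on all of $F'_S$. Choose a minimal collection $X_1,\dots,X_r$ of these sets covering all neighbors. Let $S_1,\dots,S_r$ be the corresponding members of $\cL$.

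Suppose that $S_i$ and $W\setminus S_j$ are nested for some $i\neq j$. A point $b\in F'_{S_i}\cap(-F'_{S_j})$ gives
\[
d(X_i)+d(X_j)-4=b(X_i\setminus X_j)-b(X_j\setminus X_i)\leq d(X_i\setminus X_j)+d(X_j\setminus X_i)-4.
\]
This contradicts \eqref{E:posi}, because $c'_{av}>0$. So the $S_i$ form a chain, and a single $b\in B'$ satisfies $b(X_i)=d(X_i)-2$ for all $i$.

A proper subset $X$ of $W$ with $b(X)=d(X)-2$ has $d(X)\leq d(X\cup v)$, that is, $c'(v,X)\leq d(v)/2$. Hence the union of two such sets containing $a$ misses a neighbor. This union is then proper in $W$, and by \eqref{E:sub} it satisfies the same equality. By induction $X_1\cup\dots\cup X_r$ misses a neighbor. This contradiction proves the claim.

By the claim, $h'$ is the function $h$ of the restriction of $c'$ to $W$. The induction hypothesis gives $u\geq0$ on $W$ with $d_u\leq h'$ and $d_u(S)\geq k(S)$ for $S\in\cL$. Since $d\leq d_c$, the extension of $u$ by zero is a solution for $c$.
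\end{proof}

\begin{corollary}\label{C:cross-free}
If $n\geq3$ and all $c_{ij}>0$, then $u$ can be chosen so that the proper sets $X$ with $d_u(X)=h(X)$ form a cross-free family.
\end{corollary}
\begin{proof}
The family $\cD=\bigcup_{S\in\cL}\cD_S$ is cross-free, so its members are cut off by edges of a tree with leaves $V$. Each planar embedding of this tree gives a Hamiltonian cycle on $V$. Let $z$ be the average of these cycles, viewed as weightings. Then $d_z\geq2$ on proper sets, with equality on $\cD$. Any two leaves are consecutive in some embedding, so all $z_{ij}>0$. By \eqref{E:sub}, the sets with $d_z=2$ form a cross-free family.

For small rational $\epsilon>0$, the weighting $c'=(c-\epsilon z)/(1-\epsilon)$ is positive, and
\[
(1-\epsilon)h_{c'}=h-\epsilon(d_z-2).
\]
Fix a point in the relative interior of each $F_S$, $S\in\cL$. These points lie in $(1-\epsilon)B_{c'}$ if $\epsilon$ is small enough. So $h_{c'}\geq0$, and $(1-\epsilon)k_{c'}(S)\geq k(S)$ for $S\in\cL$. Take a solution for $c'$ and multiply it by $1-\epsilon$.
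\end{proof}

\section{Semiample divisors on $\Mg{g,n}$}\label{S:positive}

In this section and the next, $g\geq1$, and $c\geq 0$ is any rational weighting.

\subsection{Tautological divisors}
For $|S|\geq2$, let $\Delta_S$ be the divisor of curves with a rational tail marked by $S$. The sets $S$ for which $\Delta_S$ contains a given point form a laminar family. We write $\Delta$ for the total boundary and $K$ for the canonical class, and we use the following classes.
\begin{enumerate}
\item $N$ is the pullback of $13\lambda-\Delta$ from $\Mg{g}$. For $g=1$ we use $\Mg{1,1}$ instead, so that $N=\lambda$.
\item $\omega_i=\psi_i-\sum_{S\ni i}\Delta_S$ is the pullback of $\psi_i$ from $\Mg{g,\{i\}}$.
\item $E_T=\sum_{S\supset T}\Delta_S$, for $|T|\geq2$.
\item $L_x=N+\sum_i\omega_i+\sum_{i<j}x_{ij}E_{\{i,j\}}$, for a rational weighting $x$.
\end{enumerate}
From $K+\Delta=13\lambda-\Delta+\sum\psi_i$ we get
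\begin{equation}\label{E:Lx}
K+\Delta=L_x+\sum_S\bigl(|S|-1-x[S]\bigr)\Delta_S.
\end{equation}
We use the standard facts that $N$ and $\psi_i$ are nef and that $K+\Delta$ is ample; see \cite{Cor,Keel,Fed}.

Let $\cH=\Mg{g,(1/n,\dots,1/n)}$, and let $f\colon\Mg{g,n}\to\cH$ be the reduction morphism \cite{Has}. The stack $\cH$ is smooth. The diagonal $\cH_S$, where the points indexed by $S$ coincide, is smooth of codimension $|S|-1$, and diagonals of disjoint sets are transversal. The morphism $f$ is the successive blow-up of all diagonals. The order of a function on $\cH$ along $\Delta_S$ is its multiplicity along $\cH_S$, and the ideal $I_T$ of $\cH_T$ pulls back to $\cO(-E_T)$. Every class $L_x$ is pulled back from $\cH$.

\subsection{Forests}
The convex hull of the forests on $V$ is the polytope of weightings $x\geq0$ with $x[S]\leq|S|-1$ for all nonempty $S$ \cite{Edm}. We call it the \emph{forest polytope}.

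\begin{lemma}\label{L:forest}
If $x$ is a rational point of the forest polytope, then $L_x$ is semiample on $\cH$. It is ample on $\cH$ if all $x_{ij}>0$.
\end{lemma}
\begin{proof}
If $x$ is a forest, choose a root in each of its components, and let $p(i)$ be the parent of $i$. Then
\[
L_x=N+\sum_{i\text{ a root}}\omega_i+\sum_{i\text{ not a root}}(\omega_i+E_{\{i,p(i)\}}).
\]
For general $x$, averaging over forests and over all choices of roots gives
\[
L_x=N+\sum_it_i\omega_i+\sum_{i\neq j}t_{ij}(\omega_i+E_{\{i,j\}}),\qquad t_i>0,\quad t_{ij}\geq0,\quad t_{ij}+t_{ji}=x_{ij}.
\]
Take a small $\epsilon>0$. If $t_{ij}>0$, then $t_{ij}(\omega_i+E_{\{i,j\}})+\epsilon(N+\omega_j)$ is the pullback of the ample class $(t_{ij}-\epsilon)\psi_i+\epsilon(K+\Delta)$ on $\Mg{g,\{i,j\}}$. After subtracting these classes from $L_x$, we are left with a positive combination of $N$ and the $\omega_i$. This is a sum of pullbacks of ample classes on the $\Mg{g,\{i\}}$. All these forgetful maps factor through $\cH$, so $L_x$ is semiample.

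A curve in $\cH$ has no rational tails, so it is determined up to finitely many choices by its two-pointed stabilizations. Thus $\cH\to\prod_{i<j}\Mg{g,\{i,j\}}$ is finite on coarse spaces, which gives the second statement.
\end{proof}

For nonempty $S\subset V$, define
\begin{equation}\label{E:e}
e(S)=\max_\Pi\bigl(|\Pi|-1-c(\Pi)\bigr),\qquad\rho(S)=|S|-1-e(S),
\end{equation}
where $\Pi$ runs over the partitions of $S$. Let $R$ be the set of points $x\leq c$ of the forest polytope. For $x\in R$ and a partition $\Pi$ attaining the maximum,
\begin{equation}\label{E:rho}
x[S]=\sum_{X\in\Pi}x[X]+x(\Pi)\leq\sum_{X\in\Pi}(|X|-1)+c(\Pi)=\rho(S).
\end{equation}
Call $T$ \emph{full} for $x$ if $x[T]=|T|-1$. A full set is connected by pairs of positive $x$-weight. We have
\[
x[T\cup T']+x[T\cap T']=x[T]+x[T']+x(T\setminus T',T'\setminus T).
\]
So a nonempty intersection of full sets is full, and the full sets form a laminar family if all $x_{ij}>0$.

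\begin{lemma}\label{L:greedy}
For every laminar family $\cL$ of nonempty sets there is a rational $x\in R$ with $x[S]=\rho(S)$ for all $S\in\cL$. If all $c_{ij}>0$, we can take all $x_{ij}>0$.
\end{lemma}
\begin{proof}
Let $r$ be the rank function of the graphic matroid of the complete graph on $V$. By \cite{Edm}, $R$ is a polymatroid in which a set $A$ of pairs has rank $\min_{A'\subset A}\bigl(r(A')+\sum_{ij\in A\setminus A'}c_{ij}\bigr)$, and the ranks of all members of a chain are attained at one vertex of $R$. The set of all pairs in $S$ has rank $\rho(S)$, and these ranks add for disjoint sets $S$. List the members of $\cL$ as $S_1,S_2,\dots$ in order of increasing size. Let $A_l$ be the set of pairs contained in one of $S_1,\dots,S_l$. By \eqref{E:rho}, a vertex attaining the ranks of all the $A_l$ has the required property.

Now let all $c_{ij}>0$. Choose a solution $x$ of maximal support, and suppose that $x_{ij}=0$. If no full set contains $i$ and $j$, we can increase $x_{ij}$. Otherwise, let $T$ be the smallest such full set. Add the singletons to $\cL$. Among the members of $\cL$ not containing $\{i,j\}$, the maximal ones partition $V$. Since $T$ is connected, it contains a pair $\{s,t\}$ with $x_{st}>0$ joining different parts. Every member of $\cL$ containing $\{s,t\}$ contains $\{i,j\}$, and every full set containing $\{i,j\}$ contains $\{s,t\}$. So moving a little weight from $\{s,t\}$ to $\{i,j\}$ gives a solution of larger support, a contradiction.
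\end{proof}

\subsection{Main result}
\begin{theorem}\label{T:zariski}
Let $g\geq1$ and $c\geq 0$. The divisor
\[
P_c=K+\Delta-\sum_Se(S)\Delta_S=D_c-\sum_{|S|\geq3}e(S)\Delta_S
\]
is semiample, and $H^0(mD_c)=H^0(mP_c)$.
\end{theorem}
\begin{proof}
By \eqref{E:Lx}, every rational $x\in R$ gives
\begin{equation}\label{E:P}
P_c=L_x+\sum_S\bigl(\rho(S)-x[S]\bigr)\Delta_S.
\end{equation}
The first term is semiample by Lemma \ref{L:forest}. The second is effective, and by Lemma \ref{L:greedy} it can be made to avoid any given point. So $P_c$ is semiample.

Since $e\geq0$, we have $H^0(mP_c)\subset H^0(mD_c)$. Put $\mu(S)=c[S]-|S|+1$. By \eqref{E:Lx}, a section of $mD_c$ is a regular section of $mL_c$ on $\cH$ with multiplicity at least $m\mu(X)$ along each $\cH_X$. Let $\Pi$ be a partition of $S$. The diagonals of its parts are transversal and contain $\cH_S$. So the multiplicity of the section along $\cH_S$ is at least
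\[
m\sum_{X\in\Pi}\mu(X)=m\bigl(\mu(S)+|\Pi|-1-c(\Pi)\bigr).
\]
As $P_c=L_c-\sum_S(\mu(S)+e(S))\Delta_S$, the section lies in $H^0(mP_c)$.
\end{proof}

\section{Log canonical models in positive genus}

\begin{definition}
A set $T\subset V$ with $|T|\geq2$ is \emph{strong} if $c(\Pi)>|\Pi|-1$ for every partition $\Pi$ of $T$ into at least two parts.
\end{definition}

\begin{theorem}\label{T:model}
Let $g\geq1$ and let all $c_{ij}>0$. Let $\cH(c)$ be the blow-up of $\cH$ along the ideal $\prod_{T\ \mathrm{strong}}I_T$. Then $\cH(c)$ is smooth, and $\Mc{g,n}(c)$ is its coarse moduli space.
\end{theorem}
\begin{proof}
Among the partitions of $S$ attaining the maximum in \eqref{E:e}, let $\Pi_S$ have the most parts. Each part is a singleton or is strong, since otherwise it could be subdivided. Each strong $T\subset S$ lies in one part, since otherwise merging the parts that meet $T$ would increase $|\Pi|-c(\Pi)$. Thus the parts of $\Pi_S$ other than singletons are the maximal strong subsets of $S$.

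In particular, the union of two intersecting strong sets is strong. So any intersection of strong diagonals is the transversal intersection of the minimal strong diagonals containing it. This says that the strong diagonals form a building set. The blow-up of a smooth variety along the product of the ideals of a building set is smooth \cite[Theorems 1.2 and 1.3]{Li}. Applying this in \'etale charts shows that $\cH(c)$ is smooth.

Each $I_T$ becomes invertible on $\Mg{g,n}$, so $f$ lifts to a birational morphism $\varphi\colon\Mg{g,n}\to\cH(c)$. For strong $T$ the divisor $E_T$ is pulled back from $\cH(c)$, and minus the sum of these divisors is ample over $\cH$. By Theorem \ref{T:zariski}, it remains to show that $\varphi$ contracts an irreducible curve $C$ if and only if $P_c\cdot C=0$.

Define numbers $\beta_T$, for strong $T$, by requiring that $\mu(S)=\sum_{T\subset S}\beta_T$ for strong $S$. Then for every $S$ we have $\mu(S)+e(S)=\sum_{X\in\Pi_S}\mu(X)=\sum_{T\subset S}\beta_T$. Hence $P_c=L_c-\sum\beta_TE_T$ is pulled back from $\cH(c)$. This proves one direction.

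Conversely, let $P_c\cdot C=0$. Apply Lemma \ref{L:greedy} to the family of sets $S$ with $C\subset\Delta_S$, obtaining $x$ with all $x_{ij}>0$. Every term of \eqref{E:P} is nonnegative on $C$, so every term vanishes on $C$. By Lemma \ref{L:forest}, $f$ contracts $C$, and so $E_{\{i,j\}}\cdot C=0$ for all $i,j$. Also, $\Delta_S\cdot C=0$ unless $x[S]=\rho(S)$. Fix a strong set $T$. We must show that $E_T\cdot C=0$.

Let $\cN$ be the laminar family of strong sets that are full for $x$. Each $X\in\cN$ contains a pair with $x_{ij}<c_{ij}$ that lies in no smaller member of $\cN$. Indeed, otherwise the partition $\Pi$ of $X$ into maximal smaller members of $\cN$ and singletons would have $c(\Pi)=x(\Pi)=|\Pi|-1$. Choose one such pair for each $X$. Let $\chi(S)$ be $1$ if $T\subset S$ and $0$ otherwise. Solving a triangular system, we find a weighting $\xi$, supported on the chosen pairs, with $\xi[X]=\chi(X)$ for all $X\in\cN$.

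Suppose that $x[S]=\rho(S)$. By \eqref{E:rho}, the strong parts of $\Pi_S$ belong to $\cN$, and $x=c$ on the pairs joining different parts. Hence $\xi[S]=\sum_{X\in\Pi_S}\chi(X)=\chi(S)$. We conclude that
\[
E_T\cdot C=\sum_S\chi(S)\,\Delta_S\cdot C=\sum_S\xi[S]\,\Delta_S\cdot C=\sum_{i<j}\xi_{ij}\,E_{\{i,j\}}\cdot C=0.\qedhere
\]
\end{proof}

\begin{remark}
Let $c_{ij}=a_i+a_j$. A partition $\Pi$ of $T$ has $c(\Pi)\geq(|\Pi|-1)\sum_{i\in T}a_i$, with equality for the partition into singletons. So $T$ is strong exactly when $\sum_{i\in T}a_i>1$. Then $\cH(c)=\Mg{g,\A}$, and Theorem \ref{T:model} becomes the theorem of \cite{Fed}.

In general a superset of a strong set need not be strong. For example, let $n=4$, $c_{12}=c_{13}=c_{23}=1$ and $c_{14}=c_{24}=c_{34}=1/3$. The only strong set is $\{1,2,3\}$. So $\varphi$ contracts $\Delta_{\{1,2,3,4\}}$ but not $\Delta_{\{1,2,3\}}$, which no reduction morphism does.
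\end{remark}

\section{Log canonical models of $\Mg{0,n}$}

\subsection{The moving part}
We return to the notation $h,B,k$ of Section \ref{S:main}. Now $\Delta_S=\Delta_{S^c}$, and in sums each boundary divisor is counted once. Let $Q$ be the polytope of weightings $u\geq0$ such that $d_u\leq h$ on proper sets, with equality on singletons.

\begin{theorem}\label{T:zariski-0}
Let $g=0$ and $c\geq 0$. A positive multiple of $D_c$ is effective if and only if
\begin{enumerate}
\item[(i)] $d_c(X)\geq2$ for every proper $X\subset V$, and
\item[(ii)] $c(\Pi)\geq|\Pi|-1$ for every $v\in V$ and every partition $\Pi$ of $V\setminus v$.
\end{enumerate}
In this case, put
\[
P_c=K+\Delta-\frac12\sum_S\bigl(h(S)-k(S)\bigr)\Delta_S.
\]
Then $D_c-P_c$ is effective, $H^0(mD_c)=H^0(mP_c)$, and $P_c$ is semiample. More precisely, $mP_c$ is generated by the products $\Phi_u=\prod_{i<j}(z_i-z_j)^{mu_{ij}}$ with $u\in Q$ and $mu$ integral.
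\end{theorem}
\begin{proof}
Let $z_1,\dots,z_n$ be affine coordinates on $(\PP^1)^n$. The complement of the diagonals is a $\PGL_2$-torsor over $M_{0,n}$. So the $m$-canonical forms on $M_{0,n}$ are the invariant forms $\phi\cdot(dz_1\wedge\dots\wedge dz_n)^m$ that are regular off the diagonals. Let $\nu_S(\phi)$ be the order of $\phi$ along the diagonal of $S$. As a rational section of $m(K+\Delta)$, such a form vanishes along $\Delta_S$ to order
\begin{equation}\label{E:order}
\nu_S(\phi)+m(|S|-1).
\end{equation}
To see this, fix two points outside $S$, put one point of $S$ at $0$, and rescale the other points of $S$ by a parameter tending to $0$.

Write $\phi=\Phi\prod_{i<j}(z_i-z_j)^{-mc_{ij}}$. By \eqref{E:order}, the sections of $mD_c$ are those sections of $m(K+\Delta)$ for which $\Phi$ has no poles on the diagonals. Such a $\Phi$ is an invariant section of $\cO(mh(1),\dots,mh(n))$. In particular, it is a translation invariant polynomial, homogeneous of degree $\frac m2\sum_ih(i)$, and of degree at most $mh(i)$ in $z_i$.

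To each monomial $z^\alpha$ of an invariant section $\Phi$, attach the vector $b$ with $b(i)=h(i)-2\alpha_i/m$. Then $b(V)=0$ and $|b(i)|\leq h(i)$. By translation invariance, $\nu_S(\Phi)$ is the minimum of $\sum_{i\in S}\alpha_i$ over the monomials. Since $\sum_{i\in S}h(i)-h(S)=2(c[S]-|S|+1)$, the order \eqref{E:order} equals
\begin{equation}\label{E:newton}
\frac m2\Bigl(h(S)-\max_b\, b(S)\Bigr),
\end{equation}
where $b$ runs over the vectors attached to $\Phi$. Thus \emph{$H^0(mD_c)$ is the space of invariant sections $\Phi$ whose attached vectors all lie in $B$.}

Suppose that this space contains $\Phi\neq0$. Then $B\neq\emptyset$, which gives (i). By translation invariance, $z_v$ does not divide $\Phi$, so some attached vector has $b(v)=h(v)$. Lemma \ref{L:basic}(2) now gives (ii). By \eqref{E:newton}, $\Phi$ is a section of $mP_c$.

Conversely, assume (i) and (ii), so that $k(v)=h(v)$ for all $v$. For rational $u\in Q$, the product $\Phi_u$ is an invariant section of the required multidegree. By \eqref{E:order}, its divisor as a section of $m(K+\Delta)$ is
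\begin{equation}\label{E:monomial}
\frac m2\sum_S\bigl(h(S)-d_u(S)\bigr)\Delta_S.
\end{equation}
So $\Phi_u\in H^0(mD_c)$. Given a point of $\Mg{0,n}$, let $\cL$ consist of the singletons and the sets $S$ for which $\Delta_S$ contains the point. This family is cross-free. Proposition \ref{P:locking} gives a rational $u\in Q$ with $d_u=k$ on $\cL$. By \eqref{E:monomial}, $\Phi_u$ does not vanish at the point as a section of $mP_c$. Thus $mP_c$ is generated by the $\Phi_u$. Since these are sections of $mD_c$, we also get $P_c\leq D_c$.
\end{proof}

\subsection{Trees of lines}
Let $\tau$ be a tree with legs indexed by $V$, having at least three flags (legs or half-edges) at each vertex. For a flag $f$ at a vertex $w$, let $X_f\subset V$ be the set of legs reached from $w$ through $f$. For a set $J$ of flags at $w$, put $X_J=\bigcup_{f\in J}X_f$.

\begin{definition}
A \emph{tree of lines} is such a tree, together with a projective line for each vertex $w$ and a point $p_f$ on this line for each flag $f$ at $w$. The points need not be distinct. The tree of lines is \emph{$c$-semistable} if
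\[
k(X_J)=\sum_{f\in J}h(X_f)
\]
for every nonempty set $J$ of flags at one vertex whose points coincide. It is \emph{$c$-stable} if, in addition, each line carries at least three distinct points.
\end{definition}

Choose a two-dimensional symplectic vector space $H_w$ for each vertex of $\tau$, and let $w(i)$ be the vertex of the leg $i$. The group $G=\prod_w\PGL(H_w)$ acts on
\[
\PP_\tau=\prod_{i\in V}\PP(H_{w(i)})\times\prod_{\text{edges }ww'}\PP(H_w\otimes H_{w'}).
\]
A tensor of rank one is a pair of points, and a tensor of rank two identifies two lines. So the $G$-orbits in $\PP_\tau$ are the isomorphism classes of trees of lines whose tree is a contraction of $\tau$. We call two $c$-semistable trees of lines \emph{equivalent} if they are orbits in some $\PP_\tau$ whose closures contain a common $c$-semistable orbit.

\begin{theorem}\label{T:model-0}
Suppose that all $c_{ij}>0$, that $d_c(X)>2$ for all proper $X$, and that condition {\rm(ii)} of Theorem \ref{T:zariski-0} holds.
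\begin{enumerate}
\item The variety $\Mc{0,n}(c)$ is covered by affine open subsets of GIT quotients $\PP_\tau\gitq G$. Its points correspond bijectively to the equivalence classes of $c$-semistable trees of lines.
\item If $c$ avoids finitely many hyperplanes, then every $c$-semistable tree of lines is $c$-stable. Whenever this is so, $\Mc{0,n}(c)$ is a smooth projective compactification of $M_{0,n}$, whose points are the isomorphism classes of $c$-stable trees of lines.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $Y=\Mc{0,n}(c)$. Call a rational $u\in Q$ \emph{good} if the proper sets with $d_u(X)=h(X)$ form a cross-free family. These sets are then the sets $X_f$ and their complements for a unique tree $\tau(u)$. Let $Y_u\subset Y$ be the affine open set where $\Phi_u\neq0$. Using Corollary \ref{C:cross-free} at the end of the previous proof, we see that the $Y_u$ with $u$ good cover $Y$.

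\emph{The charts.} On $\PP_\tau$, let $\delta_\ell$ be the determinant of the tensor of an edge $\ell$, and let $X_\ell$ be the set of legs on one side of $\ell$. Let $\Theta_{ij}$ be the multilinear form obtained by contracting the vectors and tensors along the path from leg $i$ to leg $j$. It vanishes at a tree of lines exactly when this path enters and leaves some line at coinciding points.

The complement of the prime divisors $\{\Theta_{ij}=0\}$ and $\{\delta_\ell=0\}$ is a $G$-torsor over $M_{0,n}$. Under the resulting rational map to $\Mg{0,n}$, these divisors dominate $\Delta_{\{i,j\}}$ and $\Delta_{X_\ell}$, respectively.

Let $u$ be good and let $\tau=\tau(u)$. Let $U_u\subset\PP_\tau$ be the set where $\prod\Theta_{ij}^{mu_{ij}}\neq0$. This invariant form has positive multidegree $(mh(i),mh(X_\ell))$. So $U_u$ is affine, and $U_u\gitq G$ is open in the corresponding GIT quotient. The ring $\cO(Y_u)$ consists of the functions on $M_{0,n}$ that are regular along the boundary divisors on which $\Phi_u\in H^0(mD_c)$ does not vanish. These are the $\Delta_{X_\ell}$ and the $\Delta_{\{i,j\}}$ with $u_{ij}=0$. Hence $\cO(Y_u)=\cO(U_u)^G$, that is, $Y_u=U_u\gitq G$.

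\emph{The points.} A tree of lines occurs in $U_u$ exactly when $d_u(X_f)=h(X_f)$ for all its flags, and $u(X_f,X_{f'})=0$ for distinct flags $f,f'$ at one vertex with $p_f=p_{f'}$. Equivalently,
\[
d_u(X_J)=\sum_{f\in J}h(X_f)
\]
for all sets $J$ of coinciding flags. Since $d_u(X_J)\leq k(X_J)\leq\sum_{f\in J}h(X_f)$, every orbit in $U_u$ is $c$-semistable. Conversely, given a $c$-semistable tree of lines, apply Corollary \ref{C:cross-free} to the cross-free family of all $X_f$ and all $X_J$ with $J$ a maximal set of coinciding flags. This shows that the tree of lines occurs in some $U_u$.

If $\sigma$ is a contraction of $\tau$, the open subset of $\PP_\tau$ where the contracted edges have rank two is the product of $\PP_\sigma$ with copies of $\PGL_2$, compatibly with the rational maps to $Y$. It follows that every map $\PP_\tau\dashrightarrow Y$ is regular at the $c$-semistable orbits, and that the image of a tree of lines does not depend on $\tau$. We obtain a surjection from the $c$-semistable trees of lines to $Y$, under which equivalent ones have the same image.

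Suppose that $p\in U_u$ and $p'\in U_{u'}$ have the same image. Up to a constant, we have on $U_u$
\[
\frac{\Phi_{u'}}{\Phi_u}=\prod_{i<j}\Theta_{ij}^{m(u'_{ij}-u_{ij})}\prod_\ell\delta_\ell^{\,m(h(X_\ell)-d_{u'}(X_\ell))/2}.
\]
Indeed, both sides are invariant rational functions, and they agree when all the tensors are identity maps. The left side is nonzero at $p$. Hence $\Theta_{ij}(p)\neq0$ whenever $u'_{ij}>0$, and $d_{u'}(X_\ell)=h(X_\ell)$ for every edge $\ell$ of rank one at $p$. So the tree of lines $p$ also occurs in $U_{u'}$. Two orbits in $U_{u'}$ with the same image in $U_{u'}\gitq G$ have intersecting closures. Thus $p$ and $p'$ are equivalent, which proves (1).

\emph{Smoothness.} On a line of a $c$-semistable tree the points cannot all coincide, because $k(V)=0$ and $h>0$. Suppose that they form exactly two groups $J,J'$, with $|J|\geq2$. Then $\sum_{f\in J}h(X_f)=\sum_{f\in J'}h(X_f)$. This is a nontrivial linear equation in $c$, since a weight $c_{ij}$ joining two different sets $X_f$, $f\in J$, occurs only on the left. There are finitely many such equations.

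If all $c$-semistable trees of lines are $c$-stable, then $G$ acts on $U_u$ with trivial scheme-theoretic stabilizers. So all orbits are closed, and $U_u\to Y_u$ is a $G$-torsor \cite[Corollary 2.5 and Proposition 0.9]{GIT}. Hence $Y_u$ is smooth, contains $M_{0,n}$ as an open subset, and has the orbits as its points. This proves (2).
\end{proof}

\begin{remark}
Let $c_{ij}=a_i+a_j$ for a weight vector $\A$ with $\sum a_i>2$, and suppose that no set of two or more weights has sum $1$. The hypotheses of Theorem \ref{T:model-0} hold. For a half-edge $f$, semistability gives $h(X_f)\leq\sum_{i\in X_f}h(i)$, and so $\sum_{i\in X_f}a_i>1$. For coinciding flags it gives $c(\{X_f\}_{f\in J})\leq|J|-1$. Thus only legs can coincide, and their weights have sum at most $1$. So the $c$-semistable trees of lines are $\A$-stable curves, in agreement with \cite{Fed}.
\end{remark}

\subsection{Limits to further extensions}
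One would like to let the coefficients of $\Delta_{\rm rest}$ vary as well. The semiampleness in Theorem \ref{T:zariski-0} fails as soon as a single one of them is allowed to drop below $1$.

\begin{prop}\label{P:sharp}
Let $3\leq|T|\leq n-3$, $i\in T$ and $j\notin T$. Let $s,t\in[0,1]$ be rational numbers with $s+t>1$, and let $D=K+\Delta-s\Delta_{\{i,j\}}-t\Delta_T$ on $\Mg{0,n}$. Then $|mD|$ is nonempty and its moving part is not nef. In particular, the map given by $|mD|$ is not a morphism.
\end{prop}
\begin{proof}
Put $A_1=T\setminus i$ and $A_2=T^c\setminus j$. By \eqref{E:order}, a Hamiltonian cycle $\gamma$ on $V$ gives a section $\phi=\prod_{ab\in\gamma}(z_a-z_b)^{-1}$ of $K+\Delta$, with divisor $\sum_S(d_\gamma(S)/2-1)\Delta_S$. Let $\gamma$ run through $A_1$, one element of $A_2$, the element $i$, the rest of $A_2$, and finally $j$. This section vanishes on $\Delta_{\{i,j\}}$ and on $\Delta_T$, but not on $\Delta_{A_1}$. So $|mD|$ is nonempty, and its fixed part is supported on the boundary and does not contain $\Delta_{A_1}$. By symmetry it does not contain $\Delta_{A_2}$.

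Let $C$ be an F-curve with partition $\{i\},\{j\},A_1,A_2$. The only boundary divisors negative on $C$ are $\Delta_{A_1}$ and $\Delta_{A_2}$. Each of $K+\Delta$, $\Delta_{\{i,j\}}$ and $\Delta_T$ has degree $1$ on $C$. So the moving part has degree at most $m(1-s-t)<0$ on $C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} V.~Alexeev and D.~Swinarski, \emph{Nef divisors on $\overline M_{0,n}$ from GIT}, in Geometry and Arithmetic, Eur. Math. Soc., 2012.
\bibitem{Cor} M.~Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. 443 (1993).
\bibitem{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970.
\bibitem{Fed} M.~Fedorchuk, \emph{Moduli of weighted stable curves and log canonical models of $\Mg{g,n}$}, arXiv:1004.4938.
\bibitem{Fed2} M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\overline M_{0,n}$}, arXiv:1407.7839.
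\bibitem{FS} M.~Fedorchuk and D.~I.~Smyth, \emph{Ample divisors on moduli spaces of pointed rational curves}, J. Algebraic Geom. 20 (2011).
\bibitem{Frank} A.~Frank, \emph{Connections in Combinatorial Optimization}, Oxford University Press, 2011.
\bibitem{Fuj} S.~Fujishige, \emph{Submodular Functions and Optimization}, 2nd ed., Elsevier, 2005.
\bibitem{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).
\bibitem{HM} K.~Hulek and Y.~Maeda, \emph{Remarks on two problems by Hassett}, arXiv:2507.12623.
\bibitem{KL} A.~V.~Karzanov and M.~V.~Lomonosov, \emph{Systems of flows in undirected networks} (Russian), in Mathematical Programming, Institute for System Studies, Moscow, 1978.
\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).
\bibitem{KM} Y.-H.~Kiem and H.-B.~Moon, \emph{Moduli spaces of weighted pointed stable rational curves via GIT}, Osaka J. Math. 48 (2011).
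\bibitem{Li} L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. 58 (2009).
\bibitem{Moon0} H.-B.~Moon, \emph{Log canonical models for the moduli space of pointed stable rational curves}, arXiv:1101.1166.
\bibitem{Moon} H.-B.~Moon, \emph{Log canonical models for $\Mg{g,n}$}, arXiv:1111.5354.
\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.
\bibitem{Sim} M.~Simpson, \emph{On log canonical models of the moduli space of stable pointed curves}, arXiv:0709.4037.
\end{thebibliography}

\end{document}
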